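\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\ec}{{\mathrm{ec}}}
\newcommand{\eqto}{\rightrightarrows}

\title{Equicausal functionals and the uniform boundedness principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The microcausal functionals of perturbative algebraic quantum field theory do not form an algebra. Hawkins, Rejzner and Visser, who discovered this, proved that the smaller class of \emph{equicausal} functionals is closed under the $\star$-product and the Peierls bracket. We give a short proof of their theorem in its full generality. By Baire's theorem, a multilinear operation that respects a wavefront condition for each individual input respects it uniformly. Closure then follows from the classical wavefront estimate for Wick polynomials and the elementary proof of the product rule. The same principle shows that local functionals and Wick polynomials are equicausal, and it gives the time-slice axiom from the property of the Green operators on which the original argument relies. We also shorten the counterexample for microcausal functionals.
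\end{abstract}

\tableofcontents

\section{Introduction}

In the functional approach to perturbative algebraic quantum field theory, an observable is a smooth function on the space of field configurations. Two observables are multiplied by contracting their derivatives with a two-point function. All the factors in such a contraction are distributions, so their singularities have to be kept apart.

Radzikowski's description of Hadamard states by wavefront sets \cite{Rad} showed how to do this. It led to the algebra of Wick polynomials \cite{BFK,DF,HW}, and later to the \emph{microcausal} functionals \cite{BDF,BFR}, which need not be polynomial and whose derivatives obey the same wavefront condition at each configuration. Hawkins, Rejzner and Visser \cite{HRV} found that the Peierls bracket of two such functionals can be discontinuous. They proposed to require the wavefront condition uniformly on compact sets of configurations, and called the resulting functionals \emph{equicausal}. Their central result is that this repairs the algebra: the equicausal multivector fields form a differential graded algebra under the $\star$-product. They also show that the class contains the local functionals and satisfies the time-slice axiom; see \cite{Visser} for a longer account. Recent work \cite{Rejzner,RS} refers to \cite{HRV} for the closure theorem, and we know of no other proof.

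That proof is carried out in locally convex spaces of distributions whose wavefront sets lie in an open cone. It starts from the hypocontinuity of the tensor product for closed cones \cite{BDH}, and extends it to open cones using the fact that the spaces are barrelled inductive limits \cite{DB}. Fourier estimates along curves and Fa\`a di Bruno's formula then show that the derivatives of an equicausal functional are conveniently smooth in these spaces. A theorem of Fr\"olicher leads back to ordinary smoothness, and a separate argument shows that the product is equicausal.

Here we prove the same theorem (Theorem~\ref{main}) without any of these steps, and without putting a topology on those spaces at all. The reason this is possible is that uniformity never has to be checked. If every value of a weakly continuous multilinear map on Fr\'echet spaces satisfies an open wavefront condition, then by Baire's theorem the condition holds uniformly on bounded sets (Lemma~\ref{baire}). So it is enough to know that the contraction of \emph{two fixed} microcausal distributions is microcausal, which is the old calculation for Wick polynomials. The usual proof of the product rule then gives smoothness and equicausality together.

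The same lemma disposes of the other results of \cite{HRV} on equicausal functionals. For local functionals it replaces a normal form with smooth dependence on the field, whose proof is sketched in \cite{HRV} and deferred to \cite{Visser}. For the time-slice axiom there is one qualification. The argument in \cite{HRV} uses that the Green operators preserve microcausal distributions, and refers for this to Chilian and Fredenhagen \cite{CF}, who treat the Klein--Gordon operator. We use the same property for the statement about complexes. We list it as a hypothesis, because we can verify it for the usual field equations but not for every Green hyperbolic operator allowed in \cite{HRV}. Nothing else in the paper depends on it.

The Baire argument is the one behind Grothendieck's factorisation theorem \cite{Gro}, applied to multilinear maps. Its closest microlocal relatives are due to Sanders, who used uniform boundedness to reduce wavefront sets of Banach space valued distributions to scalar ones \cite[Theorem A.1.3]{Sanders}, and to Dabrowski, who identified the equicontinuous sets in question with the subsets of absolutely convex compact sets \cite[Lemma 3]{Dab}. Our contribution is to base the theory of equicausal functionals on this argument. The definitions, the theorems and the homotopy operator are those of \cite{HRV}.

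Section~\ref{background} fixes notation and states the results that we quote. Section~\ref{counter} contains the shortened counterexample and is not used later. We prove the uniform boundedness lemma and treat the examples in Section~\ref{equicausal}, and the closure theorem in Section~\ref{star}. Section~\ref{timeslice} is about the time-slice axiom, and Section~\ref{outlook} ends with an open question.

\section{Background}\label{background}

\subsection{Kernels and smooth maps}

Let $M$ be a globally hyperbolic spacetime and $E\to M$ a vector bundle. Let $E^!$ be the tensor product of $E^*$ with the density bundle, and write $\sE$ and $\sE^!$ for the Fr\'echet spaces of smooth sections of $E$ and $E^!$.

A \textbf{kernel} in $m$ variables is a compactly supported distribution on $M^m$, each variable of which is tested against $\sE$ or $\sE^!$. We suppress the bundles and write $\sE'(M^m)$ for the space of kernels, with its strong topology. For $m=0$ this is $\mathbb C$. We write $u\{h\}$ for the result of inserting a smooth section $h$ into the first variable of $u$.

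By the kernel theorem, kernels are the same as separately continuous multilinear forms on the spaces of sections. By the Banach--Steinhaus theorem and the Montel property, a sequence of kernels converges in $\sE'(M^m)$ as soon as it converges on each product $f_1\otimes\dots\otimes f_m$, and the maps $(u,v)\mapsto u\otimes v$ and $(u,h)\mapsto u\{h\}$ are sequentially continuous; see Chapters 33, 34 and 51 of \cite{Treves}.

A map on $\sE$ is \textbf{smooth} (in the sense of Bastiani) if its iterated directional derivatives exist and are jointly continuous in the point and the directions. As $\sE$ is metrisable, this is a condition on sequences. By the facts just recalled, $u=u^{(0)}:\sE\to\sE'(M^m)$ is therefore smooth exactly when there are continuous maps $u^{(n)}:\sE\to\sE'(M^{n+m})$, $n\geq0$, with
\begin{equation}\label{smooth}
 \frac{d}{dt}\Big|_{t=0}u^{(n)}(\varphi+th)=u^{(n+1)}(\varphi)\{h\}.
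\end{equation}
Both the continuity and \eqref{smooth} may be checked on one product of test sections at a time.

\subsection{Wavefront sets and equicontinuous sets}

We write $\WF_0(u)$ for the union of $\WF(u)$ with the zero section $\underline0$, and omit the base points of covectors. For a closed cone $\Gamma\subset T^*M^m\setminus\underline0$, let $\sD'_\Gamma$ be the space of distributions with wavefront set in $\Gamma$. It carries the \textbf{normal topology}, given by the seminorms of the strong topology of $\sD'$ together with the \textbf{Fourier seminorms}
\begin{equation}\label{fourier}
 q(Z)=\sup_{\xi\in\Omega}\,(1+|\xi|)^s\,|\widehat{\chi Z}(\xi)|.
\end{equation}
Here $s\in\mathbb N$, $\chi$ is a test function in a trivialising chart, and $\Omega$ is a closed cone such that $\supp\chi\times\Omega$ misses $\Gamma$. We use the following part of H\"ormander's calculus \cite[Theorems 8.2.3, 8.2.9, 8.2.13 and 8.2.14]{Hor}.

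\begin{prop}\label{calculus}\leavevmode
\begin{enumerate}
\item[(a)] Every $Z\in\sD'_\Gamma$ is the limit in $\sD'_\Gamma$ of a sequence of smooth sections, supported in any given neighbourhood of $\supp Z$.
\item[(b)] $\WF_0(u\otimes v)\subset\WF_0(u)\times\WF_0(v)$.
\item[(c)] Let $u(x,z)$ be a kernel and $W(x,y)$ a distribution, where $x,y,z$ are groups of variables and $y$ or $z$ may be absent. Consider the relations
\[
 (\xi,\zeta)\in\WF_0(u),\qquad(-\xi,\eta)\in\WF_0(W).
\]
Suppose that they force $\xi=0$ when $(\eta,\zeta)=0$. Then the composition $\int u(x,z)W(x,y)\,dx$ is defined, and each $(\eta,\zeta)$ in its wavefront set satisfies the relations for some $\xi$.
\end{enumerate}
\end{prop}

Let $\Lambda$ be the open cone complementary to $-\Gamma$, and let $\sE'_\Lambda$ be the vector space of kernels with wavefront set in $\Lambda$. The next statement, which is \cite[Proposition 7]{DB} and one direction of \cite[Lemma 5.3]{BDH}, is all that we need about the normal topology. Like Proposition~\ref{calculus}, it passes from open subsets of Euclidean space to bundles by a partition of unity.

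\begin{prop}\label{dual}
The pairing $\langle u,Z\rangle=\int uZ$ identifies $\sE'_\Lambda$ with the dual of $\sD'_\Gamma$. A set of kernels is equicontinuous on $\sD'_\Gamma$ if it is supported in a fixed compact set and is bounded in $\sD'_\Xi$ for some closed cone $\Xi\subset\Lambda$.
\end{prop}

Since smooth sections are dense, a set $H$ of kernels is an \textbf{equicontinuous} subset of $\sE'_\Lambda$ precisely when there is a continuous seminorm $p$ on $\sD'_\Gamma$ with
\begin{equation}\label{bound}
 |u(f)|\leq p(f)\qquad\text{for all $u\in H$ and all smooth $f$.}
\end{equation}
This bound is inherited by averages and by limits of elements of $H$.

We write $u_j\eqto u$ if the sequence $u_j$ is equicontinuous and converges to $u$ in $\sE'$. An equicontinuous sequence that converges on a dense subspace converges everywhere, so
\begin{equation}\label{dense}
 u_j\eqto u\quad\Longrightarrow\quad\langle u_j,Z\rangle\to\langle u,Z\rangle\quad\text{for all }Z\in\sD'_\Gamma.
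\end{equation}
Moreover, every $u\in\sE'_\Lambda$ admits \emph{smooth} kernels $u_j\eqto u$. To see this, apply Proposition~\ref{calculus}(a) with the cone $\WF(u)$, and then Proposition~\ref{dual}.

\subsection{Dynamics and multivector fields}

Our standing assumptions are those of \cite{HRV}. The operator $P:\sE\to\sE^!$ is Green hyperbolic \cite{Baer}, with retarded and advanced Green operators $\Delta^R$ and $\Delta^A$, and $\Delta=\Delta^R-\Delta^A$. We are given a closed cone $\sV\subset T^*M\setminus\underline0$ whose fibrewise convex hull misses $\underline0$, and a distributional bisolution $\Delta^+$ of $P$ with
\begin{equation}\label{hadamard}
 \Delta^+(x,y)-\Delta^+(y,x)=i\Delta(x,y),\qquad\WF(\Delta^+)\subset\sV\times-\sV.
\end{equation}

Call a covector on $M^m$ \textbf{positive} if each of its $m$ components lies in $\sV\cup\underline0$, and \textbf{negative} if each lies in $-\sV\cup\underline0$. The nonzero covectors that are positive or negative form a closed cone $\Gamma_m=-\Gamma_m$. A kernel is \textbf{microcausal} if its wavefront set misses $\Gamma_m$. For microcausal kernels, equicontinuity always refers to $\sD'_{\Gamma_m}$.

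A \textbf{$k$-vector field} is a smooth map $X:\sE\to\sE'(M^k)$ whose values are antisymmetric forms on $\sE^!$, and a \textbf{functional} is a $0$-vector field. The \textbf{support} of $X$ is the smallest closed set $K\subset M$ such that $X^{(n)}(\varphi)$ is supported in $K^{n+k}$ for all $n$ and $\varphi$. The \textbf{Koszul differential} vanishes on functionals, and in higher degrees it is
\[
 \delta X(\varphi)=X(\varphi)\{P\varphi\}.
\]
Antisymmetry gives $\delta^2=0$. Differentiating, we find
\begin{equation}\label{deltader}
\begin{split}
 (\delta X)^{(n)}(\varphi)\{g_1,\dots,g_n\}={}&X^{(n)}(\varphi)\{g_1,\dots,g_n,P\varphi\}\\
 &+\sum_{i=1}^nX^{(n-1)}(\varphi)\{g_1,\dots,\widehat{g_i},\dots,g_n,Pg_i\}.
\end{split}
\end{equation}

\section{A discontinuous bracket of regular functionals}\label{counter}

We first show why a condition imposed at each configuration separately cannot suffice. In this section the field is scalar, and we use the volume form to identify functions with densities. A compactly supported functional is \textbf{regular} if all the kernels $F^{(n)}(\varphi)$ are smooth, so that they are certainly microcausal. For $W\in\sD'(M^2)$ and regular $F,G$, put
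\[
 \{F,G\}_W(\varphi)=W\bigl(F^{(1)}(\varphi)\otimes G^{(1)}(\varphi)\bigr).
\]
The Peierls bracket is the case $W=\Delta$. As in \cite{HRV}, we let the first derivatives oscillate faster and faster as $\varphi\to0$. A single sequence of frequencies is enough.

\begin{theorem}
If $W$ is smooth, then $\{F,G\}_W$ is smooth for all regular $F$ and $G$. If $W$ is not smooth, then $\{F,G\}_W$ is discontinuous for some regular $F$ and $G$.
\end{theorem}

\begin{proof}
The first statement is the product rule. If $W$ is not smooth, choose test functions $\chi_1,\chi_2$ in charts such that $(\chi_1\otimes\chi_2)W$ is not smooth. Its Fourier transform does not decay rapidly. With $e_\xi(x)=e^{-i\xi\cdot x}$, there are therefore $s\in\mathbb N$ and frequencies $\xi_j,\eta_j$ with
\[
 r_j:=\max(|\xi_j|,|\eta_j|)\geq2^j,\qquad|W(\chi_1e_{\xi_j}\otimes\chi_2e_{\eta_j})|\geq r_j^{-s}.
\]
Passing to a subsequence, and exchanging the two variables if necessary, we may assume that $r_j=|\xi_j|$. Put $a_j=r_j^{s+1}\chi_1e_{\xi_j}$ and $b_j=r_j^{-1}\chi_2e_{\eta_j}$. Then $|W(a_j\otimes b_j)|\geq1$, while integration by parts gives
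\[
 |a_j(\varphi)|+|b_j(\varphi)|\leq c\,2^{-j}\|\varphi\|_{C^{s+2}(K)},\qquad K=\supp\chi_1\cup\supp\chi_2.
\]

Take $\rho\in C_c^\infty(-\frac18,\frac18)$ equal to $1$ near $0$. The functions $\rho_j(t)=\rho(j^2t-j)$ equal $1$ near $1/j$, and have disjoint supports that do not contain $0$. Choose a real test function $\beta$ and $\psi\in\sE$ with $\beta(\psi)=1$, and set
\[
 F(\varphi)=\sum_{j\geq1}\rho_j(\beta(\varphi))\,a_j(\varphi),\qquad G(\varphi)=\sum_{j\geq1}\rho_j(\beta(\varphi))\,b_j(\varphi).
\]
The $n$th derivative of the $j$th term is $O(j^{2n}2^{-j})$, uniformly on bounded sets of points and directions. So $F$ and $G$ are smooth and can be differentiated termwise. At any $\varphi$ at most one term contributes to the derivatives, and it contributes a combination of tensor products of the test functions $\beta$, $a_j$ and $b_j$. Hence $F$ and $G$ are regular. Finally $\{F,G\}_W(0)=0$, whereas $|\{F,G\}_W(\psi/j)|=|W(a_j\otimes b_j)|\geq1$.
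\end{proof}

\section{Equicausal multivector fields}\label{equicausal}

We state the definition of \cite{HRV} without requiring antisymmetry, so that the derivatives of an equicausal map are again equicausal.

\begin{definition}
A smooth map $u:\sE\to\sE'(M^m)$ is \textbf{equicausal} if $u^{(n)}(C)$ is an equicontinuous set of microcausal kernels for every $n\geq0$ and every compact $C\subset\sE$. We write $\sX_\ec$ for the graded space of compactly supported equicausal multivector fields, and $\sF_\ec$ for its part of degree zero.
\end{definition}

The following lemma is the source of all the uniform wavefront estimates in this paper.

\begin{lemma}[Uniform boundedness]\label{baire}
Let $A=A_1\times\dots\times A_r$ be a product of Fr\'echet spaces and $\Lambda$ an open cone. Let $T:A\to\sE'_\Lambda$ be multilinear, and suppose that $a\mapsto T(a)(f)$ is continuous for each smooth $f$. Then $T$ maps bounded sets to equicontinuous subsets of $\sE'_\Lambda$.
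\end{lemma}

\begin{proof}
Let $S\subset A$ be bounded. The set $T(S)$ is bounded on each smooth $f$. By the Banach--Steinhaus theorem it is dominated by a single $C^s$ norm on a compact set. Thus it is supported in that compact set and is bounded in $\sD'$. By Proposition~\ref{dual}, it remains to find a closed cone $\Xi\subset\Lambda$ such that all Fourier seminorms of $\sD'_\Xi$ are bounded on $T(S)$.

A compact exhaustion of $\Lambda/\mathbb R_{>0}$ gives countably many closed cones in $\Lambda$. Each $\WF(T(a))$ is compact modulo scaling, so it lies in one of them. By Baire's theorem, one of these cones $\Xi$ contains $\WF(T(a))$ for a non-meagre set of $a\in A$.

Let $q$ be a Fourier seminorm of $\sD'_\Xi$. By \eqref{fourier}, the function $q\circ T:A\to[0,\infty]$ is a supremum of continuous functions, so the sets $\{q\circ T\leq c\}$, $c\in\mathbb N$, are closed. They cover a non-meagre set. Hence one of them contains a set $a+U$, where $U=U_1\times\dots\times U_r$ is a neighbourhood of zero. The identity
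\[
 T(x_1,\dots,x_r)=\sum_{\epsilon\in\{0,1\}^r}(-1)^{r-|\epsilon|}\,T(a_1+\epsilon_1x_1,\dots,a_r+\epsilon_rx_r)
\]
gives $q\circ T\leq2^rc$ on $U$. As $U$ absorbs $S$, the seminorm $q$ is bounded on $T(S)$.
\end{proof}

We mostly use the lemma for operations on kernels. Call a multilinear map
\[
 T:\sE'_{\Lambda_1}\times\dots\times\sE'_{\Lambda_r}\to\sE'_\Lambda
\]
\textbf{uniform} if it maps products of equicontinuous sets to equicontinuous sets, and $T(u_j)\eqto T(u)$ whenever $u_j\eqto u$ in every argument. We also allow some factors to be Fr\'echet spaces. In such a factor, `equicontinuous' is to be read as `bounded', and $\eqto$ as ordinary convergence.

\begin{corollary}\label{transfer}
If $T(u_j)\to T(u)$ in $\sE'$ whenever $u_j\eqto u$ in every argument, then $T$ is uniform.
\end{corollary}

\begin{proof}
Take an equicontinuous set in the $i$th factor, with a seminorm $p$ as in \eqref{bound}. The kernels that are dominated by some multiple of $p$ form the dual of a seminormed space, hence a Banach space $A_i$. Its unit ball contains the given set, and norm convergence in $A_i$ implies $\eqto$. So Lemma~\ref{baire} applies to the restriction of $T$ to $A_1\times\dots\times A_r$, with any Fr\'echet factors left as they are. This proves the statement about sets, and the one about sequences follows from it and the hypothesis.
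\end{proof}

Three examples will be used repeatedly: permuting variables, precomposing one variable with a differential operator, and the insertion $(u,h)\mapsto u\{h\}$. All are sequentially continuous on $\sE'$, and all preserve microcausality, the last by Proposition~\ref{calculus}(c) with $W=h$. They are therefore uniform on microcausal kernels. In particular, \eqref{deltader} shows that $\delta$ preserves $\sX_\ec$.

The lemma also gives a description of equicausality that involves no seminorms.

\begin{corollary}\label{averages}
A smooth map $u:\sE\to\sE'(M^m)$ is equicausal if and only if the kernel $\sum_{\varphi\in C}c_\varphi u^{(n)}(\varphi)$ is microcausal for every $n$, every compact $C\subset\sE$ and every $c\in\ell^1(C)$.
\end{corollary}

\begin{proof}
As $u^{(n)}(C)$ is bounded in $\sE'$, the sum converges and depends continuously on $c$. If $u$ is equicausal, then the sum satisfies \eqref{bound} with the seminorm $\|c\|_1\,p$. The converse is Lemma~\ref{baire} with $A=\ell^1(C)$.
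\end{proof}

\subsection{Wick polynomials and local functionals}

A \textbf{Wick polynomial} is a finite sum of functionals $\varphi\mapsto u\{\varphi,\dots,\varphi\}$, where $u$ is a symmetric microcausal kernel. Following \cite{BDLR,HRV}, a functional $F$ is \textbf{local} if $F^{(1)}$ is given by a smooth map $\nabla F$ from $\sE$ to the compactly supported smooth sections of $E^!$, and
\begin{equation}\label{additive}
 F(\varphi+h_1+h_2)=F(\varphi+h_1)+F(\varphi+h_2)-F(\varphi)
\end{equation}
whenever $h_1$ and $h_2$ have disjoint supports.

\begin{theorem}\label{examples}
Wick polynomials and local functionals are equicausal.
\end{theorem}

\begin{proof}
The derivatives of $u\{\varphi,\dots,\varphi\}$ are multiples of $u$ with $\varphi$ inserted into some of the variables, and insertion is uniform. This settles the case of Wick polynomials.

Let $F$ be local, let $n\geq1$, and let $u=\sum c_\varphi F^{(n)}(\varphi)$ be a sum as in Corollary~\ref{averages}. By \eqref{additive}, $F^{(2)}(\varphi)\{h_1,h_2\}=0$ for all $\varphi$ when the supports are disjoint. Differentiating further and using symmetry, we see that every $F^{(n)}(\varphi)$, and so also $u$, is supported on the diagonal $x_1=\dots=x_n$. Moreover,
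\begin{equation}\label{smoothout}
 u\{\,\cdot\,,h_2,\dots,h_n\}=\sum_{\varphi\in C}c_\varphi\,(\nabla F)^{(n-1)}(\varphi)\{h_2,\dots,h_n\}
\end{equation}
is a smooth section, since the sections on the right range over a compact subset of $\sE^!$.

Both properties survive multiplication by a test function of $x_1$, so we may work in a trivialising chart, one component at a time. By the structure theorem for distributions supported on a subspace \cite[Theorem 2.3.5]{Hor}, $u$ is a finite sum
\[
 u(f)=\sum_\mu u_\mu\bigl(\partial_{x_2}^{\mu_2}\cdots\partial_{x_n}^{\mu_n}f\,\big|_{x_1=\dots=x_n}\bigr)
\]
with distributions $u_\mu$ on the chart. If $h_i=x^{\mu_i}$ near the support, then the left side of \eqref{smoothout} is $\mu!\,u_\mu$ plus polynomial multiples of the $u_\nu$ with $|\nu|<|\mu|$. By induction, every $u_\mu$ is smooth. Hence every covector in $\WF(u)$ is conormal to the diagonal, that is, its components sum to zero. Since the convex hull of $\sV$ misses $\underline0$, no such covector lies in $\Gamma_n$. Thus $u$ is microcausal, and Corollary~\ref{averages} applies.
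\end{proof}

\section{Closure under the star product}\label{star}

Let $u(x,z)$ and $v(y,z')$ be microcausal kernels, where $x,y\in M^n$ and $z,z'$ stand for the remaining variables. Put
\[
 W(x,y)=\Delta^+(x_1,y_1)\cdots\Delta^+(x_n,y_n),\qquad\Theta=\WF(W)\times\underline0,
\]
with the zero section taken over the variables $(z,z')$. Then $\Theta$ is a closed cone, and $W\otimes f\in\sD'_\Theta$ for every smooth $f(z,z')$. The \textbf{$n$-fold contraction} of $u$ and $v$ is the kernel
\begin{equation}\label{contraction}
 (u\bullet_nv)(f)=\langle u\otimes v,\,W\otimes f\rangle .
\end{equation}
The $\star$-product of a $k$-vector field $X$ and an $l$-vector field $Y$ is
\begin{equation}\label{starproduct}
 (X\star Y)(\varphi)=\sum_{n\geq0}\frac{\hbar^n}{n!}\binom{k+l}{k}\Alt\bigl(X^{(n)}(\varphi)\bullet_nY^{(n)}(\varphi)\bigr).
\end{equation}
Here the variables that come from differentiation are contracted, and $\Alt$ is the projection onto kernels that are antisymmetric in the other $k+l$.

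We begin with the classical statement about a single pair of kernels \cite{BFK,DF,HW}, which shows in particular that \eqref{contraction} makes sense.

\begin{lemma}\label{pointwise}
If $u$ and $v$ are microcausal, then $\WF(u\otimes v)$ misses $-\Theta$, and $u\bullet_nv$ is a microcausal kernel.
\end{lemma}

\begin{proof}
Suppose that
\[
 (\xi,\zeta)\in\WF_0(u),\qquad(\eta,\zeta')\in\WF_0(v),\qquad(-\xi,-\eta)\in\WF_0(W).
\]
By \eqref{hadamard} and Proposition~\ref{calculus}(b), $\xi$ is negative, $\eta$ is positive, and $\xi=0$ if and only if $\eta=0$. If $(\zeta,\zeta')$ is positive, then $(\eta,\zeta')$ is positive, and so it vanishes because $v$ is microcausal. Then $\xi=0$, so $(\xi,\zeta)$ is positive and vanishes too. If $(\zeta,\zeta')$ is negative, the same argument starts from $u$. In both cases all four covectors are zero.

The case $(\zeta,\zeta')=0$ gives the first claim, by Proposition~\ref{calculus}(b). The second follows from Proposition~\ref{calculus}(c), applied to $u\otimes v$ and $W$.
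\end{proof}

\begin{prop}\label{uniform}
Contraction of microcausal kernels is uniform.
\end{prop}

\begin{proof}
Let $u_j\eqto u$ and $v_j\eqto v$. The tensor product is sequentially continuous on $\sE'$, and by Lemma~\ref{pointwise} it maps pairs of microcausal kernels into the dual of $\sD'_\Theta$. By Corollary~\ref{transfer}, $u_j\otimes v_j\eqto u\otimes v$ in that dual. Taking $Z=W\otimes f$ in \eqref{dense} gives $u_j\bullet_nv_j\to u\bullet_nv$ in $\sE'$. Contractions are microcausal by Lemma~\ref{pointwise}, so a second application of Corollary~\ref{transfer} finishes the proof.
\end{proof}

We shall use three rules for calculating with contractions.
\begin{enumerate}
\item[(R1)] Contraction commutes with insertion into a variable that is not contracted.
\item[(R2)] A contraction is zero if one factor is a microcausal kernel precomposed with $P$ in a contracted variable.
\item[(R3)] Contractions among three kernels can be performed in either order.
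\end{enumerate}
For smooth kernels these follow from Fubini's theorem for distributions, together with the fact that $\Delta^+$ is a bisolution. They extend to all microcausal kernels, because each of those is a $\eqto$-limit of smooth ones and all the operations involved are uniform.

\begin{prop}[Product rule]\label{leibniz}
If $u$ and $v$ are equicausal maps, then so is $w:\varphi\mapsto u(\varphi)\bullet_nv(\varphi)$, and
\begin{equation}\label{productrule}
 w^{(1)}=u^{(1)}\bullet_nv+u\bullet_nv^{(1)},
\end{equation}
where the new variable is left uncontracted and is placed first.
\end{prop}

\begin{proof}
By Proposition~\ref{uniform}, $w$ maps compact sets to equicontinuous sets. If $\varphi_j\to\varphi$, then $u(\varphi_j)\eqto u(\varphi)$ and $v(\varphi_j)\eqto v(\varphi)$, because a convergent sequence together with its limit is compact. So $w$ is continuous.

Now take $\varphi_j=\varphi+t_jh$, with $0<|t_j|\leq1$ and $t_j\to0$. The values of $u^{(1)}$ on the compact segment $\varphi+[-1,1]h$ satisfy a bound \eqref{bound}, and so do their averages. Hence
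\[
 \frac{u(\varphi_j)-u(\varphi)}{t_j}=\Bigl(\int_0^1u^{(1)}(\varphi+st_jh)\,ds\Bigr)\{h\}\;\eqto\;u^{(1)}(\varphi)\{h\},
\]
and likewise for $v$. By Proposition~\ref{uniform} we can pass to the limit in
\[
 \frac{w(\varphi_j)-w(\varphi)}{t_j}=\frac{u(\varphi_j)-u(\varphi)}{t_j}\bullet_nv(\varphi_j)+u(\varphi)\bullet_n\frac{v(\varphi_j)-v(\varphi)}{t_j}.
\]
With (R1), this gives \eqref{productrule} in the sense of \eqref{smooth}. Both terms of \eqref{productrule} are again contractions of equicausal maps. By induction, all the $w^{(m)}$ exist, are continuous, and map compact sets to equicontinuous sets.
\end{proof}

Only algebra is left in the proof of the closure theorem of \cite{HRV}.

\begin{theorem}\label{main}
The space $\sX_\ec[[\hbar]]$ is closed under the $\star$-product, and $(\sX_\ec[[\hbar]],\star,\delta)$ is a differential graded algebra. The space $\sF_\ec$ is closed under the Peierls bracket.
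\end{theorem}

\begin{proof}
By Proposition~\ref{leibniz}, every coefficient of \eqref{starproduct} is equicausal and is supported in $\supp X\cup\supp Y$. The same holds for the Peierls bracket, which by \eqref{hadamard} is
\[
 \{F,G\}=-i\bigl(F^{(1)}\bullet_1G^{(1)}-G^{(1)}\bullet_1F^{(1)}\bigr).
\]

For associativity, expand $(X_1\star X_2)\star X_3$ and $X_1\star(X_2\star X_3)$ by \eqref{productrule}. Each becomes a sum over $a,b,c\geq0$ of contractions of $X_1^{(a+b)}$, $X_2^{(a+c)}$ and $X_3^{(b+c)}$, in which $a$, $b$ and $c$ copies of $\Delta^+$ join the pairs $(1,2)$, $(1,3)$ and $(2,3)$. In both sums the coefficient is $\hbar^{a+b+c}/(a!\,b!\,c!)$, and the free variables are combined by the wedge product. The sums agree by (R3).

We saw in Section~\ref{equicausal} that $\delta$ preserves $\sX_\ec$. Substitute \eqref{deltader} into $\delta X\star Y+(-1)^kX\star\delta Y$. The terms containing $Pg_i$ vanish by (R2). By (R1), and because insertion is an antiderivation of the wedge product, the other terms add up to $(X\star Y)(\varphi)\{P\varphi\}$. This is $\delta(X\star Y)(\varphi)$.
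\end{proof}

\section{Koszul resolution and time-slice axiom}\label{timeslice}

By a \textbf{region} we mean an open, causally convex set $N\subset M$. We write $\sX_\ec(N)$ for the subcomplex of elements supported in $N$. Suppose that $N$ contains a Cauchy surface of $M$. Then it contains two, $\Sigma_-$ and $\Sigma_+\subset I^+(\Sigma_-)$, for example two level sets of a Cauchy time function of $N$. Choose a smooth function $\theta$ with $\supp\theta\subset J^+(\Sigma_-)$ and $\supp(1-\theta)\subset J^-(\Sigma_+)$.

The operators $\Delta^R$ and $\Delta^A$ extend continuously to sections of past and future compact support respectively, where they invert $P$ and keep their support properties \cite{Baer}. Following \cite{HRV}, we put
\[
 \alpha=\Delta^R\theta+\Delta^A(1-\theta):\sE^!\to\sE,\qquad\gamma_\lambda=1-(1-\lambda)\alpha P.
\]
Then $P\alpha=1$ and $P\gamma_\lambda=\lambda P$. From $1=\Delta^RP\theta+\Delta^AP(1-\theta)$ we also obtain
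\begin{equation}\label{gammazero}
 \gamma_0=\Delta\circ[P,\theta].
\end{equation}

The microlocal input to the time-slice theorem of \cite{HRV} is the following property, for which that paper relies on \cite{CF}.
\begin{enumerate}
\item[(G)] Precomposition with $\alpha$ in one variable maps microcausal kernels to microcausal kernels.
\end{enumerate}
It can be checked by means of the next lemma.

\begin{lemma}\label{green}
Let $L$ be a continuous linear map between spaces of smooth sections on $M$. Suppose that for every $(-\xi,\eta)$ in the wavefront set of its Schwartz kernel, either $\xi=\eta$, or $\xi,\eta\in\sV$, or $\xi,\eta\in-\sV$. Then precomposition with $L$ in one variable preserves microcausality.
\end{lemma}

\begin{proof}
Let $u$ be microcausal, $(\xi,\zeta)\in\WF_0(u)$ and $(-\xi,\eta)\in\WF_0(L)$. If $(\eta,\zeta)$ is positive or negative, then so is $(\xi,\zeta)$. Hence $(\xi,\zeta)=0$, and then $\eta=0$. Now apply Proposition~\ref{calculus}(c).
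\end{proof}

By \eqref{hadamard} and \eqref{gammazero}, the lemma always applies to $\gamma_0$. It applies to $\alpha$ when $P$ is normally hyperbolic and $\sV$ contains the future null cone. In that case a covector in $\WF(\Delta^{R/A})$ either is conormal to the diagonal, or has the form $(-\xi,\eta)$ with $\xi$ and $\eta$ null and related by parallel transport \cite[Theorem 1.1]{Fewster}. It then also applies to the Dirac and Proca operators, whose Green operators are normally hyperbolic ones composed with differential operators. So (G) holds in all these cases.

\begin{theorem}\label{slice}
Let $N$ be a region containing a Cauchy surface of $M$.
\begin{enumerate}
\item[(a)] Every $F\in\sF_\ec$ agrees on $\ker P$ with an element of $\sF_\ec$ supported in $N$.
\item[(b)] If \textup{(G)} holds, then $(\sX_\ec,\delta)$ is a resolution of the space $\sF_\ec|_{\ker P}$ of on-shell functionals, and the inclusion $\sX_\ec(N)\to\sX_\ec$ is a chain homotopy equivalence.
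\end{enumerate}
\end{theorem}

\begin{proof}
For compact $K\subset M$, the set
\[
 K'=\bigl(J^-(K)\cap J^+(\Sigma_-)\bigr)\cup\bigl(J^+(K)\cap J^-(\Sigma_+)\bigr)
\]
is compact and contains $K$. If $K\subset N$, then $K'\subset N$ by causal convexity. The maps $\alpha$ and $\gamma_\lambda$ send sections that vanish near $K'$ to sections that vanish near $K$.

(a) The functional $\Pi F=F\circ\gamma_0$ agrees with $F$ on $\ker P$, and its derivatives are $F^{(n)}(\gamma_0\varphi)\circ\gamma_0^{\otimes n}$. It is equicausal by Lemma~\ref{green} and Corollary~\ref{transfer}. If $K=\supp F$, then by \eqref{gammazero} its support lies in $K'\cap\supp d\theta$, which is a compact subset of $N$.

(b) Extend $\Pi$ by zero to positive degrees. For $X\in\sX_\ec$ of degree $k$, put
\begin{gather*}
 DX(\varphi)\{h_0,\dots,h_k\}=\sum_{i=0}^k(-1)^iX^{(1)}(\varphi)\{\alpha h_i,h_0,\dots,\widehat{h_i},\dots,h_k\},\\
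 \sH X(\varphi)=\int_0^1\lambda^k\,DX(\gamma_\lambda\varphi)\,d\lambda.
\end{gather*}
This is the homotopy of \cite{HRV}. On a product of test sections we may differentiate under the integral sign, which gives
\[
 (\sH X)^{(n)}(\varphi)=(k+1)\Alt\int_0^1\lambda^k\,X^{(n+1)}(\gamma_\lambda\varphi)\circ\bigl(\gamma_\lambda^{\otimes n}\otimes\alpha\otimes1^{\otimes k}\bigr)\,d\lambda,
\]
with $\Alt$ acting on the last $k+1$ variables. The operator in brackets is a polynomial in $\lambda$ whose coefficients are built from $\alpha$ and $P$. Precomposition with each coefficient is uniform, by (G) and Corollary~\ref{transfer}. When $\varphi$ ranges over a compact set and $\lambda$ over $[0,1]$, the points $\gamma_\lambda\varphi$ form a compact set. So the integrands satisfy one bound \eqref{bound}, and the integrals inherit it. Thus $\sH X$ is equicausal. It is supported in $K'$ if $X$ is supported in $K$, so $\sH$ preserves both $\sX_\ec$ and $\sX_\ec(N)$.

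Equation \eqref{deltader} and $P\alpha=1$ give Cartan's formula
\[
 (\delta D+D\delta)X(\varphi)=X^{(1)}(\varphi)\{\alpha P\varphi\}+kX(\varphi).
\]
Using $P\gamma_\lambda=\lambda P$, we conclude as in the Poincar\'e lemma that
\[
 (\delta\sH+\sH\delta)X(\varphi)=\int_0^1\frac{d}{d\lambda}\bigl(\lambda^kX(\gamma_\lambda\varphi)\bigr)\,d\lambda=X(\varphi)-\Pi X(\varphi).
\]
Hence $\Pi$ is a chain map $\sX_\ec\to\sX_\ec(N)$, and it is a homotopy inverse of the inclusion on both sides. It annihilates all elements of positive degree and all functionals that vanish on $\ker P$. So every cycle of either kind is a boundary, which is the statement about the resolution.
\end{proof}

\section{Conclusions and outlook}\label{outlook}

Equicausality is a uniform condition, but by Lemma~\ref{baire} it can be handled with the wavefront calculus for individual distributions. Corollary~\ref{averages} says what is being added to microcausality: the derivatives must stay microcausal when they are averaged over compact sets of configurations. Difference quotients and the Koszul homotopy are both averages over compact sets. This explains why one condition takes care of both the product rule and the time-slice axiom.

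We have not decided whether (G) follows from Green hyperbolicity and \eqref{hadamard} alone. Away from the diagonal, $\Delta^R$ is locally equal to $\Delta$ or to zero, so the question is about its wavefront set over the diagonal. No proof of the resolution property can avoid the issue, since that property implies (G) for kernels in one variable. Indeed, if $u$ is such a microcausal kernel, then $u\circ\alpha P=u-u\circ\gamma_0$ is a linear equicausal functional that vanishes on $\ker P$. If it equals $\delta X$ with $X\in\sX_\ec$, then differentiating at $0$ and composing with $\alpha$ gives $u\circ\alpha=X(0)$, which is microcausal.

\end{document}
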